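\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\VV}{\mathcal V}
\newcommand{\RRR}{\mathscr R}
\newcommand{\SSS}{\mathscr S}
\newcommand{\DDD}{\mathscr D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Kato}{\mathrm{Kato}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
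\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoA}{Theorem A}
\numberwithin{equation}{section}

\title[Uniqueness for the Landau equation in a domain]
{Uniqueness and large-amplitude solutions\\ for the Landau equation in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Landau equation in a bounded domain with Maxwell reflection, for every Lipschitz accommodation coefficient and every exponent $\gamma\in[-3,1]$. We prove that bounded weak solutions which stay away from vacuum are unique and stable. No smallness, continuity or compatibility condition is imposed on the initial datum, and in the Coulomb case a decay $\jv^{-k}$ with $k>5$ is enough. In particular, the solutions constructed near equilibrium by Carrapatoso and Mischler are unique. We also extend their existence and decay theorem to data of arbitrary amplitude which are close to equilibrium only in $L^1$. The proof combines a Morrey estimate for the dissipation, a Kato-class inequality for velocity averages, and a cancellation in the initial layer.
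\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{The Landau equation with Maxwell reflection}
This paper studies uniqueness, and existence beyond small amplitudes, for the Landau equation of plasma physics in a container $\Omega\subset\R^3$. The density $F=F(t,x,v)$ of particles solves
\begin{equation}\label{eq:L}
YF=Q(F,F)\ \text{ in }\UU,\qquad \gamma_-F=\RRR\gamma_+F\ \text{ on }\Gamma_-,\qquad F(0)=F_0,
\end{equation}
where $Y:=\partial_t+v\cdot\nabla_x$, $\OO:=\Omega\times\R^3$ and $\UU:=(0,T)\times\OO$. Derivatives written without a variable act on $v$. The collision operator is
\begin{equation}\label{eq:Q}
\begin{aligned}
Q(g,f)&=\Div(A[g]\nabla f-b[g]f)=A[g]:\nabla^2f-c[g]f\\
&=\partial_i\partial_j(A_{ij}[g]f)-2\Div(b[g]f).
\end{aligned}
\end{equation}
Here $A[g]=a*g$, $b[g]=b*g$ and $c[g]=c*g$ are convolutions in $v$ with
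\[
a(z)=|z|^\gamma(|z|^2I-z\otimes z),\qquad b(z)=-2|z|^\gamma z,\qquad c(z)=-2(\gamma+3)|z|^\gamma ,
\]
and $\gamma\in[-3,1]$. In the Coulomb case $\gamma=-3$, one has instead $c[g]=-8\pi g$.

The domain is bounded, connected and smooth. We write $\Omega=\{\delta>0\}$, where $\delta\in W^{2,\infty}(\R^3)$ is $1$-Lipschitz and equals the signed distance near $\partial\Omega$. Thus $n:=-\nabla_x\delta$ extends the outer normal. We put $\Sigma:=\partial\Omega\times\R^3$, $\Sigma_\pm:=\Sigma\cap\{\pm n\cdot v>0\}$, $\Gamma:=(0,T)\times\Sigma$ and $\Gamma_\pm:=(0,T)\times\Sigma_\pm$. The traces of $f$ on $\Gamma$ and $\Gamma_\pm$ are $\gamma f$ and $\gamma_\pm f$. With $\mu:=(2\pi)^{-3/2}e^{-|v|^2/2}$, the reflection operator is $\RRR=(1-\iota)\SSS+\iota\DDD$, where
\[
\SSS f(v):=f(v-2(n\cdot v)n),\qquad \DDD f(v):=\sqrt{2\pi}\,\mu(v)\int f(v')(n\cdot v')_+\,dv' .
\]
The accommodation coefficient $\iota:\partial\Omega\to[0,1]$ is any Lipschitz function. At each boundary point,
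\begin{equation}\label{eq:flux}
\int \SSS f\,(n\cdot v)_-\,dv=\int \DDD f\,(n\cdot v)_-\,dv=\int f\,(n\cdot v)_+\,dv .
\end{equation}

\subsection{Bounded solutions and conservation laws}
We write $\jv=(1+|v|^2)^{1/2}$ and $\|f\|_{L^\infty_k}=\|\jv^kf\|_{L^\infty}$, and we set
\[
k_\gamma:=5+\max(\gamma,0)+(1+\gamma/2)_+ .
\]
Note that $k_\gamma\le 8+\gamma$, and that $k_\gamma=5$ when $\gamma\le-2$.

A \emph{bounded solution} on $[0,T]$ is a function $F\in L^\infty_k(\UU)$, for some $k>k_\gamma$, such that $\nabla F\in L^2((0,T)\times\Omega\times B_R)$ for all $R$, the equation in \eqref{eq:L} holds in distributions, and the two other conditions hold for the traces (see Section~\ref{ss:trace}). It is global if this is true for every $T$. We call $F$ \emph{non-degenerate} if, for some $\lambda>0$,
\begin{equation}\label{eq:nd}
A[F]\xi\cdot\xi\ge\lambda|\xi|_\sA^2\ \text{ a.e. in }\UU,\qquad
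|\xi|_\sA^2=\sA(v)\xi\cdot\xi:=\jv^\gamma(|\xi|^2+|v\wedge\xi|^2).
\end{equation}
By Lemma~\ref{lem:coef}, this holds if $F\ge0$ and $\int F\,dv$ has a positive lower bound. It also holds if $\|F-\mu\|_{L^\infty_k}$ is small.

The equation conserves mass. If $\iota\equiv0$, it also conserves energy, and the angular momentum $\int_\OO F\,\mathcal R(x)\cdot v$ for each infinitesimal rigid motion $\mathcal R$ tangent to $\partial\Omega$. We say that $F_0$ satisfies (C) if these conserved quantities take the same values for $F_0$ and for $\mu$.

\subsection{The main results}
Our starting point is the following theorem of Carrapatoso and Mischler. Fix $k_0>8+\gamma$. A weight $\omega$ is \emph{admissible} if $\omega=\jv^k$ with $k>k_0$, or if $\omega=e^{\kappa\jv^s}$ with $s\in(0,2)$, $\kappa>0$, or with $s=2$, $\kappa\in(0,1/2)$.

\begin{theoA}[{\cite[Theorems 1.1 and 7.1]{CM}}]
Let $\omega$ be admissible. If $F_0$ satisfies {\rm(C)} and $\|\omega(F_0-\mu)\|_{L^\infty}$ is small enough, then \eqref{eq:L} has a global bounded solution with $\sup_t\|\omega(F(t)-\mu)\|_{L^\infty}\le C\|\omega(F_0-\mu)\|_{L^\infty}$, which tends to $\mu$ at an explicit rate. For $\omega=\jv^k$ one has $\|F(t)-\mu\|_{L^\infty_{k_0}}\le C\Theta_k(t)$, where, for some $c>0$,
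\[
\Theta_k(t)=e^{-ct}\ \text{ if }\gamma\ge0,\qquad
\Theta_k(t)=\Big(\frac{\log(2+t)}{1+t}\Big)^{(k-k_0)/|\gamma|}\ \text{ if }\gamma<0 .
\]
\end{theoA}

Uniqueness is left open in \cite{CM}. We prove it for all the exponents, weights and accommodation coefficients of Theorem~A. We also allow large data, subject to
\begin{equation}\label{eq:data}
r_0\one_{|v|\le r_0}\le F_0(x,v)\le M\jv^{-k}\quad\text{on }\OO,
\end{equation}
where $r_0,M>0$ are arbitrary.

\begin{theo}\label{th:global}
Let $\gamma\in[-3,1]$.

{\rm(1)} Let $\omega$ be admissible. If $F_0$ satisfies {\rm(C)} and $\|\omega(F_0-\mu)\|_{L^\infty}$ is small enough, the solution of Theorem~A is the only non-degenerate bounded solution of \eqref{eq:L}. If $F_0\ge0$, it is nonnegative, and it is the only nonnegative bounded solution.

{\rm(2)} Let $k>k_1>k_0$ and $r_0,M>0$. There are $\eps,C>0$ such that, if $F_0$ satisfies {\rm(C)}, \eqref{eq:data} and $\|F_0-\mu\|_{L^1(\OO)}\le\eps$, then \eqref{eq:L} has exactly one global nonnegative bounded solution. It satisfies
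\[
\|F(t)-\mu\|_{L^\infty_{k_0}}\le C\,\Theta_{k_1}(t),\qquad t\ge0 .
\]
\end{theo}

The uniqueness is not a perturbative fact. It comes from the next result, which is the core of the paper.

\begin{theo}\label{th:uniq}
Let $\gamma\in[-3,1]$ and $k>k_\gamma$. Let $F,G\in L^\infty_k(\UU)$ be non-degenerate bounded solutions on $[0,T]$. For all $p\in[1,\infty)$ and $T'<T$,
\begin{equation}\label{eq:stab}
\sup_{t\le T'}\|F(t)-G(t)\|_{L^p(\OO)}\le C\,\|F_0-G_0\|_{L^\infty_k},
\end{equation}
where $C$ depends on $F$ and $G$ only through their $L^\infty_k$ norms and the constant $\lambda$ in \eqref{eq:nd}. In particular, $F_0=G_0$ implies $F=G$.
\end{theo}

For the data \eqref{eq:data}, non-degeneracy is automatic.

\begin{theo}\label{th:local}
Let $\gamma\in[-3,1]$, $k>k_\gamma$ and $r_0,M>0$. There is $T_0>0$ such that every measurable $F_0$ satisfying \eqref{eq:data} generates a nonnegative bounded solution on $[0,T_0]$. On any interval $[0,T]$ there is at most one nonnegative bounded solution with this datum.
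\end{theo}

We now compare these statements with earlier work. Near equilibrium in the torus, well-posedness goes back to Guo \cite{Guo}; see also \cite{KGH}. In a domain, specular reflection was treated in \cite{GHJO} for small data with conditions on their derivatives; see \cite{DGY} for the linear theory. The closest result is due to Ouyang and Wu \cite{OW}. They prove global well-posedness for in-flow or purely diffuse boundary conditions and $\gamma\in[-3,1]$. Their data are small in a Gaussian-weighted norm, of class $C^5$, and compatible with the boundary condition, and uniqueness holds among small weak solutions. They also obtain boundary regularity, which we do not address.

For large data, uniqueness of bounded solutions of the space homogeneous Coulomb equation is due to Fournier \cite{Fou}. The inhomogeneous results that we know of have no boundary and need some continuity. Henderson, Snelson and Tarfulea \cite{HST} assume H\"older continuous data, and this was relaxed in \cite{HW}. For hard potentials see \cite{ST}, where uniqueness for irregular data is stated as an open question. Recently Wang \cite{Wang} proved uniqueness of uniformly continuous solutions in the whole space, for $\gamma<0$ and $k\ge44$, when one of the two solutions satisfies \eqref{eq:nd}. Theorem~\ref{th:uniq} needs no continuity. In the Coulomb case its condition $k>5$ is the one under which elements of $L^\infty_k$ have finite energy. For the cutoff Boltzmann equation, large-amplitude solutions in a domain were constructed by Duan and Wang \cite{DW}.

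Two limitations should be stated. We do not prove uniqueness in the presence of vacuum, and we do not claim that $k_\gamma$ is optimal. Also, the long-time part of Theorem~\ref{th:global} is imported from Theorem~A.

\subsection{Strategy of the proof}
The difference $h=F-G$ solves
\begin{equation}\label{eq:h}
Yh=Q(F,h)+\Div S,\qquad S:=A[h]\nabla G-b[h]G .
\end{equation}
A direct Gr\"onwall argument would need $\nabla G\in L^2_tL^\infty_xL^2_v$. No such bound is available: the datum is rough, and with diffuse reflection the sharp regularity at the grazing set is only $C^{1/2}$ \cite{KW}. We treat instead the dissipation $W(t,x)=\int\jv^{-N}|\nabla G|^2dv$ as a singular potential on $\R^4$.

\smallskip\noindent
{\sl (1) The dissipation does not concentrate.} The energy inequality gives $\int_{B_r}W\lesssim r^3$, which just fails to make $W$ integrable against $|(t,x)|^{-3}$. At times $t\sim\tau$ we gain a factor $(r/\tau)^\theta$, up to the boundary.

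\smallskip\noindent
{\sl (2) Velocity averages tolerate such potentials.} We estimate $h$ in $L^p$ for a large $p$. If $\rho$ is a velocity average of $|h|$, then $\int\rho^pV$ is bounded by the energy of $h$ times a Kato-type norm of $V$. Taking $p$ large makes polynomial losses at grazing and at large velocities harmless.

\smallskip\noindent
{\sl (3) The initial layer is subcritical.} The first two steps give no small constant on $(\tau/2,\tau)$ as $\tau\to0$. On that scale, however, $h$ nearly solves the free transport equation. So $A[h]$ gains a power of $\tau$ outside a set of small density, and on that set the Kato norm of $W$ is small.

\smallskip
Several devices are borrowed. The weight twisted by $n\cdot v$, the convexity argument at the boundary and the fixed point scheme are adapted from \cite{CM}. The rescaling at large velocities comes from \cite{CSS}. The bounded multiplier used in (2) is in the spirit of Alinhac's ghost weight \cite{Ali}.

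\subsection{Structure of the paper}
Section~\ref{s:tool} collects linear tools. Sections~\ref{s:diss}, \ref{s:energy} and \ref{s:layer} carry out the three steps above. The theorems are proved in Section~\ref{s:proofs}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toolbox}\label{s:tool}

We fix $k>k_\gamma$ and put
\[
\bar\gamma:=\max(\gamma,0),\qquad \nu:=\tfrac12(k-k_\gamma),\qquad l:=5+\bar\gamma+\nu,
\]
so that $k-l=(1+\gamma/2)_++\nu$. Constants may depend on $\gamma,k,\Omega,\iota$, on the $L^\infty_k$ bounds and on $\lambda$, and on $p$ and $r_0$ where these occur. The function $\chi$ is smooth and radial with $\one_{B_1}\le\chi\le\one_{B_2}$, and $\chi_R:=\chi(\cdot/R)$. For a unit vector $n_0$ and $\sigma\in(0,1)$ we set
\[
\VV_\sigma=\VV_\sigma(n_0):=\{v:\ |v|\le1/\sigma,\ |n_0\cdot v|\ge\sigma\},\qquad\text{so that}\quad\int_{\VV_\sigma^c}\jv^{-4}dv\lesssim\sigma .
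\]

\subsection{Estimates for the coefficients}
Let $|\cdot|_*$ be the norm dual to $|\cdot|_\sA$. We have $\jv^{\gamma/2}|\xi|\le|\xi|_\sA\le\jv^{1+\gamma/2}|\xi|$ and $|v|_\sA=\jv^{\gamma/2}|v|$. For $f=f(v)$ define
\[
[f]:=\Big(\int|\jv^lf|^4\jv^{-3-\nu}dv\Big)^{1/4}\lesssim\|f\|_{L^\infty_l},\qquad
\fa[f](v):=\sup_{\xi\neq0}\frac{|A[f]\xi|_*}{|\xi|_\sA}\le\jv^3|A[f]| .
\]

\begin{lem}\label{lem:coef}
We have $\fa[f]\lesssim[f]$, $|b[f]|\lesssim\jv^{\gamma+1}[f]$ and $|c[f]|\lesssim\jv^\gamma\|f\|_{L^\infty_l}$. If $0\le f\le M\jv^{-k}$ and $\int f\ge\rho_0>0$, then $A[f]\ge\lambda\sA$ with $\lambda=\lambda(M,\rho_0)>0$.
\end{lem}

\begin{proof}
Let $z=v-v_*$, so that $a(z)\xi\cdot\xi=|z|^\gamma|z\wedge\xi|^2$. Note that $[f]=\|\jv^jf\|_{L^4}$ with $j>17/4+\bar\gamma$. If $|z|\ge\jv/2$, then
\[
a(z)\xi\cdot\xi\lesssim\langle v_*\rangle^{2+\bar\gamma}|\xi|_\sA^2,\qquad |b(z)|\lesssim\langle v_*\rangle^2\jv^{\gamma+1},
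\]
and $\int\langle v_*\rangle^{2+\bar\gamma}|f(v_*)|\,dv_*\lesssim[f]$. If $|z|\le\jv/2$, then $\langle v_*\rangle\simeq\jv$, and H\"older's inequality gives
\[
\int_{|z|\le\jv/2}|z|^s|f(v_*)|\,dv_*\lesssim\jv^{s+9/4-j}[f]\le\jv^{s-2}[f],\qquad s\in\{\gamma+1,\gamma+2\}.
\]
This proves the bound on $b[f]$ and $A[|f|]\lesssim[f]\sA$. Since $a\ge0$, the Cauchy--Schwarz inequality then bounds $\fa[f]$. The same splitting bounds $c[f]$ when $\gamma>-3$, and the case $\gamma=-3$ is immediate.

For the lower bound, there are $R,s>0$ depending on $M,\rho_0$ such that $f$ has mass at least $\rho_0/2$ on the set of $v_*\in B_R$ at distance at least $s$ from the line $v+\R\xi$. On this set $|z|\simeq\jv$, $|z\wedge\xi|\ge s|\xi|$ and $|v\wedge\xi|\le|z\wedge\xi|+R|\xi|$. Hence $a(z)\xi\cdot\xi\gtrsim|\xi|_\sA^2$ there.
\end{proof}

\subsection{Traces and energy inequality}\label{ss:trace}
The subscript ``loc'' refers to bounded sets of velocities. We use the trace theorem \cite[Theorem 2.8]{CM}, which builds on \cite{Mis}, in the following form. Suppose that $f,\nabla f,J\in L^2_\loc$, $K\in L^1_\loc$ and $Yf=\Div J+K$ in $\UU$. Then $f$ has traces $\gamma f$ and $f(t)$, $0\le t\le T$, and Green's formula
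\begin{multline}\label{eq:green}
\Big[\int_\OO\beta(f)\phi\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Sigma\beta(\gamma f)\,\phi\,n\cdot v\\
=\int_{t_1}^{t_2}\!\!\int_\OO\Big(\beta(f)Y\phi-J\cdot\nabla(\beta'(f)\phi)+K\beta'(f)\phi\Big)
\end{multline}
holds for $\phi\in C_c^\infty(\overline\UU)$ and $\beta\in C^2$ with $\beta',\beta''$ bounded. If moreover $f\in L^\infty_\loc$, then $f\in C([0,T];L^1_\loc)$, every $\beta\in C^2$ is allowed, and $\phi$ may be Lipschitz. By polarization, products of such locally bounded functions obey the Leibniz rule, and the trace of a product is the product of the traces. Pointwise bounds by Lipschitz functions pass to the traces.

We record two consequences. First, let $Yf=Q(F,f)+\Div S+K$, let $m>0$ be Lipschitz in $x$ and smooth in $v$, and put $u=f/m$. Then
\begin{equation}\label{eq:beta}
\begin{aligned}
Y(m\beta(u))={}&Q(F,m\beta(u))+\Div(\beta'(u)S)-\beta''(u)\,(mA[F]\nabla u+S)\cdot\nabla u\\
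&+(u\beta'(u)-\beta(u))\,(Q(F,m)-Ym)+\beta'(u)K .
\end{aligned}
\end{equation}
Second, let $F\in L^\infty_k$ satisfy \eqref{eq:nd}, and let $G\in L^\infty_k$, with $\nabla G\in L^2_\loc$, solve $YG=Q(F,G)$. Write the right side as $\Div(A[F]\nabla G)-b[F]\cdot\nabla G-c[F]G$ and multiply by $(G-G_1)\phi^2$, where $G_1$ is a constant. Since $|b[F]|_*^2+|c[F]|\lesssim\jv^3$, Young's inequality gives
\begin{equation}\label{eq:cacc}
\begin{aligned}
\int_{t_1}^{t_2}\!\!\int_\OO\phi^2|\nabla G|_\sA^2\lesssim{}&\int_\OO\phi^2(G-G_1)^2\Big|_{t=t_1}+\int_{t_1}^{t_2}\!\!\int_{\Sigma_-}\phi^2(\gamma G-G_1)^2|n\cdot v|\\
&+\int_{t_1}^{t_2}\!\!\int_\OO(G^2+G_1^2)\Big(|Y(\phi^2)|+\jv^3(|\nabla\phi|^2+\phi^2)\Big).
\end{aligned}
\end{equation}
When $G_1=0$ no velocity cutoff is needed, because $G^2\lesssim\jv^{-10}$. In particular $|\nabla G|_\sA\in L^2(\UU)$.

\subsection{Barriers and comparison principle}

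\begin{lem}\label{lem:barrier}
Let $F\in L^\infty_k(\UU)$ with $A[F]\ge0$.

{\rm(1)} For $j\in\{l,k\}$ there is $m_j(x,v)$, independent of $F$, with $\jv^{-j}\le m_j\lesssim\jv^{-j}$ and
\begin{gather}
|Ym_j|+|\nabla m_j|_\sA\lesssim m_j,\qquad -C\jv m_j\le Q(F,m_j)\le Cm_j,\notag\\
\RRR m_j\le m_j-\iota\jv^{-j}\quad\text{on }\Sigma_- .\label{eq:Rm}
\end{gather}

{\rm(2)} Given $r_0>0$, there is $\underline m(x,v)\simeq(r_0^2-|v|^2)_+^3$, independent of $F$, such that $\underline m\le\RRR\underline m$ on $\Sigma_-$ and, if $F\ge0$, $Y\underline m-Q(F,\underline m)\le C\underline m$.
\end{lem}

\begin{proof}
\textit{Step 1.} Let $m_j:=\jv^{-j}+\Lambda\mu\,\big(1-\frac{n\cdot v}{2\jv}\big)$. On $\Sigma_-$ we have $\SSS m_j\le m_j$ and $m_j\ge\jv^{-j}+\Lambda\mu$. Moreover $\DDD m_j=(C_j+\Lambda(1-c))\mu$ with $C_j,c>0$ independent of $\Lambda$. For $\Lambda$ large this is at most $\Lambda\mu$, which gives \eqref{eq:Rm}. Among the other bounds, only the upper bound on $Q(F,\jv^{-j})$ needs an argument. With $A=A[F]$,
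\[
\jv^jQ(F,\jv^{-j})=-j\jv^{-2}\tr A+j(j+2)\jv^{-4}Av\cdot v-c[F].
\]
The middle term is bounded, and so is $c[F]$ if $\gamma\le0$. If $\gamma>0$, we use $|\jv^2-|v-v_*|^2|\lesssim\jv\langle v_*\rangle^2$ and $\tr a(z)=2|z|^{\gamma+2}$ to get
\[
-c[F]=(\gamma+3)\jv^{-2}\tr A+O(\jv^{\gamma-1}).
\]
We conclude because $j\ge\gamma+3$, $\tr A\ge0$ and $\gamma\le1$.

\smallskip\noindent\textit{Step 2.} Let $y:=(r_0^2-|v|^2)_+$ and $\underline m:=y^3(\eta+(n\cdot v)_+^3)$. On $\Sigma_-$ we have $\underline m=\eta y^3\le\SSS\underline m$, and $\DDD\underline m\ge c\mu$ with $c>0$ independent of $\eta$. We fix $\eta>0$ so small that $\eta y^3\le c\mu$. Clearly $|Y\underline m|\lesssim y^3$.

Let $F\ge0$, $|v|\le r_0$, $|\xi|=1$ and $s>0$. In $\tr A=2\int|z|^{\gamma+2}F(v-z)\,dz$, the cone $\{|z\wedge\xi|\le s|z|\}$ contributes at most $Cs^2$, and its complement at most $2s^{-2}A\xi\cdot\xi$. Optimizing in $s$ gives $(\tr A)^2\lesssim A\xi\cdot\xi$. Since $c[F]\le0$,
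\[
Q(F,\underline m)\ge24\eta\,y\,Av\cdot v-Cy^2\tr A\ge c\,y|v|^2(\tr A)^2-Cy^2\tr A .
\]
This is at least $-Cy^3$: by Young's inequality if $|v|\ge r_0/2$, and because $y\simeq1$ otherwise.
\end{proof}

\begin{lem}\label{lem:comp}
Let $F\in L^\infty_k(\UU)$ with $A[F]\ge0$. Let $f,\nabla f\in L^2_\loc$ and $K\in L^1_\loc$ satisfy $Yf-Q(F,f)=K\le0$ and $f(0)\le0$. Assume either that $f\in L^\infty_l$ and $\gamma_-f\le\RRR\gamma_+f$, or that $\jv f\in L^1(\UU)$ and $\gamma_-f\le0$. Then $f\le0$.
\end{lem}

\begin{proof}
Use \eqref{eq:beta} with $m=1$ and the test function $\chi_R$. Take convex functions $\beta\nearrow s_+$ which vanish on $\R_-$ and satisfy $s\beta'-\beta\to0$ uniformly. With the last form of $Q$ in \eqref{eq:Q}, we get
\[
\int_\OO f_+(t)\chi_R+\int_0^t\!\!\int_\Sigma(\gamma f)_+\chi_R\,n\cdot v\le C\int_{\UU\cap\{|v|\ge R\}}\jv^\gamma f_+ .
\]
The right side tends to $0$ as $R\to\infty$. In the second case the boundary term is nonnegative. In the first case its limit is nonnegative, by $(\gamma_-f)_+\le\RRR(\gamma_+f)_+$ and \eqref{eq:flux}.
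\end{proof}

\subsection{Interior regularity}
For $z_0=(t_0,x_0,v_0)$ let
\[
\CC_s(z_0):=\{t_0-s^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<s^3,\ |v-v_0|<s\},\qquad\CC_s:=\CC_s(0).
\]
Let $f$ be bounded, with $\nabla f\in L^2$, and solve $Yf=\Div(A\nabla f)+B\cdot\nabla f+K$ in $\CC_1$. Assume that the coefficients are measurable, that $A$ is symmetric with $\Lambda^{-1}\le A\le\Lambda$, and that $|B|\le\Lambda$. Then there are $\alpha\in(0,1)$, $q>1$ and $C$, depending only on $\Lambda$, such that
\begin{equation}\label{eq:DG}
\osc_{\CC_s}f\le Cs^\alpha(\|f\|_\infty+\|K\|_\infty)\quad(s\le1),\qquad
\|\nabla f\|_{L^{2q}(\CC_{1/2})}\le C\big(\osc_{\CC_1}f+\|K\|_\infty\big).
\end{equation}
The first bound is the H\"older estimate of \cite{GIMV}. The second is \cite[Theorem 2]{GIM} combined with the local energy estimate.

\begin{lem}\label{lem:int}
Let $G$ be a non-degenerate bounded solution, let $\CC_s(z_0)\subset\UU$ and $\kappa\le s\le1$. Then
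\begin{equation}\label{eq:osc}
\osc_{\CC_\kappa(z_0)}G\lesssim(\kappa/s)^\alpha .
\end{equation}
In particular $G$ is continuous in $\UU$. If moreover $2\langle v_0\rangle^3\kappa\le s$, then
\begin{equation}\label{eq:geh}
\frac1{|\CC_\kappa|}\int_{\CC_\kappa(z_0)}|\nabla G|^{2q}\lesssim\langle v_0\rangle^C\kappa^{-2q}(\kappa/s)^{2\alpha q}.
\end{equation}
\end{lem}

\begin{proof}
Let $R=\langle v_0\rangle^{3/2}$ and $P=\sA(v_0)^{1/2}$, so that $R^{-1}\le P\le R$. For $\varsigma\le s/R$ put
\[
\Phi(t,x,v):=(t_0+\varsigma^2t,\ x_0+\varsigma^2tv_0+\varsigma^3Px,\ v_0+\varsigma Pv).
\]
Then $\CC_{r\varsigma/R}(z_0)\subset\Phi(\CC_r)\subset\CC_{r\varsigma R}(z_0)$. The function $G\circ\Phi$ solves an equation of the above type in $\CC_1$, with coefficients $P^{-1}A[G]P^{-1}$, $-\varsigma P^{-1}b[G]$ and source $-\varsigma^2c[G]G$. Since $\sA(v)\simeq\sA(v_0)$ for $|v-v_0|\le1$, Lemma~\ref{lem:coef} shows that $\Lambda$ is independent of $z_0$ and $\varsigma$. Also $|G\circ\Phi|\lesssim\langle v_0\rangle^{-5}$, and the source is $O(\varsigma^2\langle v_0\rangle^{-4})$.

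Taking $\varsigma=s/R$ in \eqref{eq:DG} bounds the left side of \eqref{eq:osc} by $C\langle v_0\rangle^{-4}(R^2\kappa/s)^\alpha$; this bound is trivial if $R^2\kappa>s$. That proves \eqref{eq:osc}. For \eqref{eq:geh}, take $\varsigma=2\kappa R$ and use \eqref{eq:osc} on $\CC_{2\kappa R^2}(z_0)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-concentration of the dissipation}\label{s:diss}

In this section $G$ is a non-degenerate bounded solution on $[0,T]$, and $\tau\le\min(1,T/4)$. Constants do not depend on $\tau$. We write $I_\tau:=[\tau/2,\tau]$ and $X=(t,x)$, and $B_r(X)$ is a Euclidean ball of $\R^4$. With $N$ given by Lemma~\ref{lem:Wint}, we set
\[
w:=\jv^{-N}|\nabla G|^2\one_\UU,\qquad W:=\int w\,dv .
\]

\subsection{Interior estimate}

\begin{lem}\label{lem:Wint}
There is $N\ge10$ such that, if $X_0\in I_\tau\times\Omega$ and $8r\le L\le\min(\tau,\dist(x_0,\partial\Omega))$, then
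\[
\int_{B_r(X_0)}\int\jv^{-N}|\nabla G|^{2q}\lesssim r^{4-q}(r/L)^{\alpha q},\qquad\int_{B_r(X_0)}W\lesssim r^3(r/L)^\alpha .
\]
\end{lem}

\begin{proof}
For $R\ge1$ let $E=B_r(X_0)\times B_R$, $s^2=L/(100R)$ and $\kappa=s\sqrt{r/L}/(54R^3)$. If $\CC_\kappa(z_1)$ meets $E$, then $z_1\in B_{2r}(X_0)\times B_{R+1}$ and $\CC_s(z_1)\subset\UU$, so \eqref{eq:geh} applies. For each $z$, the set of $z_1$ with $z\in\CC_\kappa(z_1)$ has measure $|\CC_\kappa|$. Integrating \eqref{eq:geh} in $z_1$ therefore gives $\int_E|\nabla G|^{2q}\lesssim R^Cr^{4-q}(r/L)^{\alpha q}$. We sum over dyadic $R$, with $N>C$. The second bound follows by H\"older's inequality.
\end{proof}

We also have a rough bound, valid for all $X_0\in\R^4$ and $r\le1$. Take $G_1=0$ and $\phi=\chi((X-X_0)/r)\psi(v)$ in \eqref{eq:cacc}. This gives
\begin{equation}\label{eq:rough}
\int_{B_r(X_0)}\int\psi^2w\lesssim r^3\int(\psi^2+r|\nabla\psi|^2)\jv^{-7}dv,\qquad\text{hence}\quad\int_{B_r(X_0)}W\lesssim r^3 .
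\end{equation}

\subsection{Boundary estimate}
H\"older estimates up to the boundary are known for several boundary conditions \cite{Sil,Zhu}. We need one only away from the grazing set, but uniformly in $\tau$ and for a general $\iota$. It follows from the interior estimate.

\begin{lem}\label{lem:trace}
The trace $\gamma G$ has a representative with the following property. Let $\eps\in(0,1)$, and let $z=(X,v)$, $z'=(X',v')\in\Gamma$ satisfy $t,t'\in[\tau/4,2\tau]$ and
\[
v\in\VV_{\eps^{1/10}}(n(x)),\qquad|X-X'|^{1/3}+|v-v'|\le\eps\sqrt\tau .
\]
Then $|\gamma G(z)-\gamma G(z')|\lesssim\eps^{\alpha/40}$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is small. Put $\sigma=\eps^{1/10}$.

\smallskip\noindent\textit{Step 1: outgoing points.} Let $z\in\Gamma_+$ with $t\in[\tau/4,2\tau]$ and $v\in\VV_{\sigma/2}(n(x))$. For $0<\varsigma\le\eps\tau$ put $z_\varsigma=(t-\varsigma,x-\varsigma v,v)$ and $s=\sqrt\tau(\varsigma/\tau)^{3/8}$. Then $\varsigma+s^2\le2\eps^{3/4}\tau$ and $s^3\le\eps^{1/8}\varsigma$. For $\varsigma'\in[\varsigma,\varsigma+s^2]$, Taylor's formula gives
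\[
\delta(x-\varsigma'v)\ge\varsigma'\sigma/2-C(\varsigma'/\sigma)^2\ge\varsigma\sigma/4>s^3 .
\]
Hence $\CC_s(z_\varsigma)\subset\UU$, and \eqref{eq:osc} yields
\begin{equation}\label{eq:chain}
\osc_{\CC_{2\sqrt\varsigma}(z_\varsigma)}G\lesssim(\varsigma/\tau)^{\alpha/8}.
\end{equation}
This cylinder contains $z_{\varsigma'}$ for $\varsigma\le\varsigma'\le2\varsigma$. Summing over dyadic scales, $G(z_\varsigma)$ has a limit as $\varsigma\to0$, with error $O((\varsigma/\tau)^{\alpha/8})$, locally uniformly in $z$. So $G$ extends continuously to these points of $\Gamma_+$. The extension equals $\gamma_+G$, as one sees by taking in \eqref{eq:green} test functions $\phi\,(1-\delta/\eta)_+$ with $\eta\to0$.

Now let $z\in\Gamma_+$ and $z'$ be as in the statement, but allow the bound $2\eps\sqrt\tau$ in place of $\eps\sqrt\tau$. The above applies to both points. For $\varsigma=\eps\tau/2$, the cylinder in \eqref{eq:chain} contains $z'_{2\varsigma}$. Indeed $|t-t'|\ll\varsigma$, $|v-v'|\ll\sqrt\varsigma$, and
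\[
|x'-x-2\varsigma(v'-v)-(t'-t)v|\lesssim\eps^2\tau^{3/2}\ll\varsigma^{3/2}.
\]
Therefore $|\gamma_+G(z)-\gamma_+G(z')|\lesssim\eps^{\alpha/8}$.

\smallskip\noindent\textit{Step 2: incoming points.} We define $\gamma_-G$ pointwise by the boundary condition. Step~1 applies to the specular images of $z$ and $z'$. Next we compare the fluxes $\int\gamma_+G\,(n\cdot v)_+dv$ at $X$ and at $X'$. Let $\sigma_1=\eps^{\alpha/40}\ge\sigma$. By Step~1, the velocities in $\VV_{\sigma_1}(n(x))$ contribute at most $C\sigma_1^{-4}\eps^{\alpha/8}+C|x-x'|\lesssim\sigma_1$ to the difference. The others contribute $O(\sigma_1)$, since $|\gamma G|\lesssim\jv^{-5}$. As $\iota$ and $\mu$ are Lipschitz, the result follows.
\end{proof}

\begin{lem}\label{lem:Wbd}
Let $\theta_0=\alpha/800$. If $X_0\in I_\tau\times\partial\Omega$ and $r\le\tau$, then $\int_{B_r(X_0)}W\lesssim r^3(r/\tau)^{\theta_0}$.
\end{lem}

\begin{proof}
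By \eqref{eq:rough} we may assume that $\eta:=r/\tau$ is small. Note that $r\le\eta$. Put $n_0=n(x_0)$ and
\[
\sigma=\eta^{\theta_0},\qquad\ell=r\sigma^{-3},\qquad\kappa=r^{1/2}\eta^{-1/12}=\sqrt\tau\,\eta^{5/12},\qquad s=r^{1/2}\eta^{-1/8}.
\]
Then $\ell\ll\kappa^2\ll s^2\ll\tau$ and $\kappa^3\ll s^3\ll r$.

\smallskip\noindent\textit{Step 1: reduction to tubes.} By \eqref{eq:rough}, the velocities outside $\VV_\sigma=\VV_\sigma(n_0)$ contribute at most $C(r^3\sigma+r^4\sigma^{-2})\lesssim r^3\sigma$. For $|y-x_0|\le2r/\sigma$ and $v_1\in\VV_\sigma$, let
\[
\phi(t,x,v):=\chi\Big(\frac{x-(t-t_0)v-y}{\kappa^3}\Big)\chi\Big(\frac{v-v_1}\kappa\Big),\qquad|t-t_0|\le\ell .
\]
Then $Y\phi=0$, $|\nabla\phi|\lesssim1/\kappa$, and each time section of $\supp\phi$ has measure $O(\kappa^{12})$. The set $B_r(X_0)\times\VV_\sigma$ is covered by $O(\sigma^{-6}r^3\kappa^{-12})$ of the sets $\{\phi=1\}$. We shall apply \eqref{eq:cacc} to each $\phi$ on $(t_1,t_2)=(t_0-\ell,t_0+\ell)$.

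Let $y(t)=y+(t-t_0)v_1$. On $\supp\phi$ we have $|x-y(t)|\le3\kappa^3$, and $n(x)\cdot v$ has the sign of $n_0\cdot v_1$ and modulus at least $\sigma/2$. The same is true of $n(y(t))\cdot v_1$ for $|t-t_0|\le\ell+s^2$. On that interval $\delta(y(t))$ is thus monotone, with slope of modulus at least $\sigma/2$. Also $|\delta(y(t_0))|\le2r/\sigma\ll\sigma\ell$.

\smallskip\noindent\textit{Step 2: outgoing tubes.} Let $n_0\cdot v_1>0$. Then $\phi=0$ on $\Gamma_-$, and $\delta(y(t))\ge r$ for $t_1-s^2\le t\le t_1$. So $\CC_s(z_1)\subset\UU$ for $z_1=(t_1,y(t_1),v_1)$. The section of $\supp\phi$ at time $t_1$ lies in $\CC_{3\kappa}(z_1)$. With $G_1=G(z_1)$, \eqref{eq:osc} gives $|G-G_1|\lesssim\eta^{\alpha/24}$ on this section.

\smallskip\noindent\textit{Step 3: incoming tubes.} Let $n_0\cdot v_1<0$. Then $\delta(y(t_1))\le-r$, so $\phi(t_1)=0$ in $\OO$. Also $\phi=0$ on $\Gamma_+$, so the divergence theorem gives $\int_{\Gamma_-}\phi^2|n\cdot v|\lesssim\kappa^{12}$. On $\Gamma\cap\supp\phi$ we have $|\delta(y(t))|\le3\kappa^3$. Hence two points of this set satisfy $|X-X'|\lesssim\kappa^3\sigma^{-2}$ and $|v-v'|\le4\kappa$. Lemma~\ref{lem:trace} with $\eps=\eta^{1/3}$ provides a constant $G_1$, with $|G_1|\lesssim1$, such that $|\gamma G-G_1|\lesssim\eta^{\alpha/120}$ there.

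\smallskip\noindent\textit{Step 4: summation.} In both cases \eqref{eq:cacc} gives
\[
\int\phi^2w\lesssim\kappa^{12}\big(\eta^{\alpha/60}+\sigma^{-3}\ell\kappa^{-2}\big)\lesssim\kappa^{12}\sigma^{-6}\eta^{\alpha/60}.
\]
The sum over the tubes is $O(r^3\sigma^{-12}\eta^{\alpha/60})$, and $\sigma^{-12}\eta^{\alpha/60}\le\sigma$.
\end{proof}

\subsection{The Kato norm of the dissipation}
For $V\ge0$ on $\R^4$ we define
\[
\|V\|_\Kato:=\sup_{X\in\R^4}\int_{\R^4}\frac{V(X')}{|X-X'|^3}\,dX' .
\]

\begin{prop}\label{prop:W}
There is $\theta>0$ with the following property. Let $\eta\in(0,1]$, and let $Z\subset I_\tau\times\OO$ be a measurable set such that
\begin{equation}\label{eq:thin}
\int_{Z\cap\{|x-x_0|<\tau\}}\jv^{-N}\,dt\,dx\,dv\le\eta\tau^4\qquad\text{for all }x_0\in\R^3 .
\end{equation}
Then $W_Z:=\int\one_Zw\,dv$ satisfies $\|W_Z\|_\Kato\lesssim\eta^\theta\log(2/\tau)$.
\end{prop}

\begin{proof}
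\textit{Step 1.} We claim that, for some $\theta_1>0$, all $X_0\in\R^4$ and all $r\le2\tau$,
\begin{equation}\label{eq:morrey}
\int_{B_r(X_0)}W\one_{t\in I_\tau}\lesssim r^3(r/\tau)^{\theta_1}.
\end{equation}
By \eqref{eq:rough} we may assume that $\eps=r/\tau$ is small and, after doubling $r$, that $X_0\in I_\tau\times\Omega$. Let $L=r\eps^{-\theta_0/4}$. If $\dist(x_0,\partial\Omega)\ge L$, Lemma~\ref{lem:Wint} gives the bound $r^3\eps^{\alpha\theta_0/4}$. Otherwise $B_r(X_0)$ lies in a ball of radius $2L$ centred on $I_\tau\times\partial\Omega$. Then Lemma~\ref{lem:Wbd} gives the bound $L^3(L/\tau)^{\theta_0}=r^3\eps^{\theta_0(1-\theta_0)/4}$.

\smallskip\noindent\textit{Step 2.} Fix $x_0$ and $\eps\in(0,1]$. The part of $I_\tau\times(\Omega\cap B_\tau(x_0))$ within distance $\eps\tau$ of the boundary is covered by $O(\eps^{-3})$ balls of radius $2\eps\tau$. On these we use \eqref{eq:morrey}. The rest is covered by $O(\eps^{-4})$ balls of radius $\eps\tau/8$, to which Lemma~\ref{lem:Wint} applies with $L=\eps\tau$. There, $\jv^{-N}|\nabla G|^{2q}$ has total integral $O(\tau^4(\eps\tau)^{-q})$. By H\"older's inequality and \eqref{eq:thin},
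\[
\int_{I_\tau\times B_\tau(x_0)}W_Z\lesssim\tau^3\big(\eps^{\theta_1}+\eps^{-1}\eta^{1-1/q}\big)\lesssim\tau^3\eta^{\theta_2},
\]
where we chose $\eps=\eta^{(1-1/q)/2}$, and $\theta_2>0$.

\smallskip\noindent\textit{Step 3.} It follows that $r^{-3}\int_{B_r(X)}W_Z$ is at most $C\min((r/\tau)^{\theta_1},(\tau/r)^3\eta^{\theta_2})$ for $r\le\tau$. For $r\ge\tau$ it is at most $C\eta^{\theta_2}\min(1,r^{-3})$, by covering and because $\Omega$ is bounded. Summing over dyadic $r$ proves the proposition.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Energy estimates for the difference of two solutions}\label{s:energy}

Let $F,G$ be as in Theorem~\ref{th:uniq}, and let $h$ and $S$ be as in \eqref{eq:h}. With $m:=m_l$ and a large exponent $p$, we define
\begin{gather*}
u:=h/m,\qquad U:=m|u|^p,\qquad\rho(t,x):=[h(t,x,\cdot)],\\
D_S:=m|u|^{p-2}|S/m|_*^2,\qquad D:=m|u|^{p-2}|\nabla u|_\sA^2+D_S .
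\end{gather*}
For an interval $I=(t_1,t_2)\subset(0,T)$ of length at most $1$, the energy is
\[
\EE(I):=\sup_{t\in I}\int_\OO U+\int_I\!\int_\OO D+\int_I\!\int_{\Sigma_+}\iota\,\gamma U\,n\cdot v .
\]
We have $|u|\lesssim\jv^{-\nu}$ and $|\nabla F|_\sA,|\nabla G|_\sA\in L^2(\UU)$. So for $p$ large $\EE(I)$ is finite, all the integrals below converge, and velocity cutoffs can be removed in Green's formula. For $p$ large, H\"older's inequality also gives, for any $f$ and any set $E$ of velocities,
\begin{equation}\label{eq:holder}
[f\one_E]\lesssim\Big(\int_E\jv^{-3-\nu/2}dv\Big)^{1/8}\Big(\int m|f/m|^pdv\Big)^{1/p}.
\end{equation}
In particular $\rho^p\lesssim\int U\,dv$.

By \eqref{eq:beta} with $\beta(u)=|u|^p$, we have $YU=\Div J+K$, where
\begin{align*}
J&=A[F]\nabla U-b[F]U+p|u|^{p-2}uS,\\
K&=-p(p-1)|u|^{p-2}(mA[F]\nabla u+S)\cdot\nabla u+(p-1)|u|^p(Q(F,m)-Ym).
\end{align*}
Lemmas~\ref{lem:coef} and \ref{lem:barrier} and the non-degeneracy of $F$ give
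\begin{equation}\label{eq:JK}
\begin{gathered}
|\nabla U|_\sA+|J|_*\lesssim\sqrt{UD}+\jv^{(1+\gamma/2)_+}U,\qquad |\nabla U|+|J|\lesssim\jv^3\sqrt{U(D+U)},\\
|K|\lesssim D+\jv U,\qquad K\le-cD+C(D_S+U).
\end{gathered}
\end{equation}
Testing the equation of $U$ with $\jv^{-7}n\cdot v$, we obtain the trace bound
\begin{equation}\label{eq:trU}
\int_I\!\int_\Sigma\gamma U\,(n\cdot v)^2\jv^{-7}\lesssim\EE(I).
\end{equation}

\subsection{The $L^p$ estimate}

\begin{prop}\label{prop:energy}
For $p$ large there is $\tau_1\in(0,1]$ such that, if $|I|\le\tau_1$,
\[
\EE(I)\lesssim\int_\OO U(t_1)+\int_I\!\int_\OO\fa[h]^p\,w .
\]
\end{prop}

\begin{proof}
\textit{Step 1.} The operator $\RRR$ is positive, so H\"older's inequality gives $|\RRR\gamma_+h|^p\le(\RRR m)^{p-1}\RRR\gamma_+U$. By \eqref{eq:Rm}, $\RRR m\le(1-c\iota)m$. Hence
\begin{equation}\label{eq:bU}
\gamma_-U\le(1-c\iota)\RRR\gamma_+U .
\end{equation}
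By \eqref{eq:flux}, $\int_\Sigma\gamma U\,n\cdot v\ge c\int_{\Sigma_+}\iota\,\gamma U\,n\cdot v$. Integrating the equation of $U$ and using \eqref{eq:JK}, we get
\begin{equation}\label{eq:E1}
\EE(I)\lesssim\int_\OO U(t_1)+\int_I\!\int_\OO(U+D_S).
\end{equation}

\smallskip\noindent\textit{Step 2.} Let $m'=\jv^{-l-\nu}$ and $g=G/m'$, so that $|g|\lesssim\jv^{-(1+\gamma/2)_+}$. We claim that
\begin{equation}\label{eq:E2}
\int_I\!\int_\OO U|\nabla g|_\sA^2\lesssim\EE(I).
\end{equation}
We have
\[
Yg=\Div(A[G]\nabla g)+B\cdot\nabla g+g\,Q(G,m')/m',\qquad B=2A[G]\nabla m'/m'-b[G].
\]
Here $|g||B|_*\lesssim1$ and $g^2|Q(G,m')|/m'\lesssim1$. By the non-degeneracy of $G$,
\[
Y(g^2)\le\Div(2gA[G]\nabla g)-\lambda|\nabla g|_\sA^2+C .
\]
By \eqref{eq:JK}, $|g|(|\nabla U|_\sA+|J|_*)\lesssim\sqrt{U(D+U)}$ and $g^2K\le C(D+U)$. The Leibniz rule and Young's inequality thus give
\[
Y(Ug^2)\le\Div\big(g^2J+2UgA[G]\nabla g\big)-\tfrac\lambda2U|\nabla g|_\sA^2+C(D+U).
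\]
The boundary condition for $G$ implies $(\gamma_-g)^2\le(\SSS\gamma_+g)^2+C\iota$. Together with \eqref{eq:bU}, this yields
\[
\gamma_-(Ug^2)\le\SSS\gamma_+(Ug^2)+C\iota\,(\SSS+\DDD)\gamma_+U .
\]
So $-\int_\Sigma\gamma(Ug^2)\,n\cdot v\le C\int_{\Sigma_+}\iota\,\gamma U\,n\cdot v$ by \eqref{eq:flux}. Integrating over $I\times\OO$ proves \eqref{eq:E2}.

\smallskip\noindent\textit{Step 3.} By Lemma~\ref{lem:coef}, $|S/m|_*\lesssim\jv^{-\nu}(\fa[h]\,|\nabla g|_\sA+\rho)$. For any $\eps>0$, Young's inequality gives
\[
D_S\le\eps U(|\nabla g|_\sA^2+1)+C_\eps\,m\jv^{-\nu p}\big(\fa[h]^p|\nabla g|_\sA^2+\rho^p\big).
\]
For $p$ large, the last term is at most $C_\eps(\fa[h]^pw+\jv^{-4}\rho^p)$. Using \eqref{eq:E1}, \eqref{eq:E2} and $\rho^p\lesssim\int U\,dv$, we find
\[
\EE(I)\le C\int_\OO U(t_1)+(C\eps+C_\eps|I|)\,\EE(I)+C_\eps\int_I\!\int_\OO\fa[h]^pw .
\]
We choose $\eps$ small, and then $\tau_1$ small.
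\end{proof}

\subsection{A Kato-class inequality for velocity averages}

\begin{prop}\label{prop:kato}
For $p$ large and every measurable $V\ge0$ supported in $\overline{I\times\Omega}$,
\[
\int_I\!\int_\Omega\rho^p\,V\lesssim\|V\|_\Kato\,\EE(I).
\]
\end{prop}

\begin{proof}
The function $\rho$ is bounded, and mollification does not increase the Kato norm. So it suffices to bound the left side by $C\EE(I)$ for nonnegative $V\in C_c^\infty(\R^4)$ with $\|V\|_\Kato\le1$.

\smallskip\noindent\textit{Step 1: a potential.} For $t\in I$ define
\[
P(t,x,v):=\int_0^{t-t_1}\big(e^{s^3\Delta_x/3}V\big)(t-s,x-sv)\,ds\ge0 .
\]
A direct computation gives $YP-\Delta P=V$. The integrand equals $e^{s\Delta_v/3}$ applied to $v\mapsto V(t-s,x-sv)$, and $e^{s\Delta_v/3}\jv^{-3}\lesssim\jv^{-3}$ for $s\le1$. With $y=sv$, we obtain
\begin{equation}\label{eq:P}
\int P\jv^{-3}dv\lesssim\int_0^1\!\!\int_{\R^3}\frac{V(t-s,x-y)}{(s^2+|y|^2)^{3/2}}\,dy\,ds\le1 .
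\end{equation}
The function $\psi:=(1+P)^{-1}\in(0,1]$ satisfies
\begin{equation}\label{eq:psi}
-Y\psi+\Delta\psi=\psi^2V+2\psi^{-1}|\nabla\psi|^2\ge\psi^2V+2|\nabla\psi|^2 .
\end{equation}

\smallskip\noindent\textit{Step 2: the multiplier.} Let $\zeta:=\jv^{-8}((n\cdot v)^2+\delta)$. On $\OO$ we have $\zeta\lesssim\jv^{-6}$, $|\nabla\zeta|\lesssim\jv^{-3}\sqrt\zeta$ and $|Y\zeta|\lesssim1$. By \eqref{eq:JK}, $Y(\zeta U)=\Div(\zeta J)+K_1$ with
\[
|\zeta J|+|\nabla(\zeta U)|\lesssim\sqrt{\zeta U}\sqrt{D+U},\qquad|K_1|\lesssim D+U .
\]
We multiply \eqref{eq:psi} by $\zeta U$ and use Green's formula. The terms at $t_1$ and $t_2$ and the term containing $K_1$ are $O(\EE(I))$. So is the term on $\Sigma$, by \eqref{eq:trU}. Thus
\begin{align*}
\int_I\!\int_\OO\zeta U(\psi^2V+2|\nabla\psi|^2)&\le C\EE(I)-\int_I\!\int_\OO(\zeta J+\nabla(\zeta U))\cdot\nabla\psi\\
&\le C\EE(I)+2\int_I\!\int_\OO\zeta U|\nabla\psi|^2 .
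\end{align*}
Hence $\int_I\int_\OO\zeta U\psi^2V\lesssim\EE(I)$.

\smallskip\noindent\textit{Step 3: removing the weights.} It remains to show that $\rho^p\lesssim\int\zeta U\psi^2dv$. Let $d\pi=\jv^{-3-\nu}dv$. By H\"older's inequality,
\[
\rho^4\simeq\int|u|^4d\pi\le\Big(\int\zeta U\psi^2dv\Big)^{4/p}\Big(\int(m\zeta\psi^2)^{-4/(p-4)}d\pi\Big)^{1-4/p}.
\]
If $p\ge20$, the square of the last integral is at most
\[
\int(m\zeta)^{-8/(p-4)}d\pi\cdot\int(1+P)\,d\pi .
\]
The second factor is bounded by \eqref{eq:P}. At each $x\in\Omega$, either $\delta\gtrsim1$ or $|n|=1$. So the first factor is bounded uniformly in $x$ when $p$ is large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cancellation in the initial layer}\label{s:layer}

We keep the notation of Section~\ref{s:energy} and put $d_0:=\|F_0-G_0\|_{L^\infty_k}$. There is a solution $h^0$ of
\[
Yh^0=0,\qquad\gamma_-h^0=\RRR\gamma_+h^0,\qquad h^0(0)=h(0),\qquad|h^0|\lesssim d_0m\ \text{ for }t\le1 .
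\]
To build it, solve along characteristics with datum $h(0)$ and zero inflow. Then solve repeatedly with zero datum and with inflow equal to $\RRR$ applied to the previous outflow, and add the terms. By Lemma~\ref{lem:barrier} and induction, the partial sums of the absolute values are at most $d_0e^{Ct}m$. For uniqueness alone one has $h^0=0$.

The function $f:=h-h^0$ vanishes at $t=0$ and satisfies the Maxwell condition. By \eqref{eq:Q},
\begin{equation}\label{eq:f}
Yf=\partial_i\partial_j\sR_{ij}-2\partial_i\sR_i,\qquad\sR_{ij}=A_{ij}[F]h+A_{ij}[h]G,\quad\sR_i=b_i[F]h+b_i[h]G .
\end{equation}
These coefficients contain no derivative, and $|\sR|\lesssim\jv^3(|h|+\rho)$. We measure the size of $h$ near $x_0\in\R^3$ at scale $\tau$ by
\[
\NN(x_0)^p:=d_0^p+\tau^{-4}\int_0^\tau\!\!\int_\OO\varpi\,U+\tau^{-3}\int_0^\tau\!\!\int_\Sigma\varpi\,\gamma U\,(n\cdot v)^2\jv^{-7},\qquad\varpi:=\Big\langle\frac{x-x_0}\tau\Big\rangle^{-4}.
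\]
Note that $\NN(x)\simeq\NN(x_0)$ if $|x-x_0|\le\tau$. By \eqref{eq:trU}, every $\tau$-separated family $(x_i)$ in $\Omega$ satisfies
\begin{equation}\label{eq:sumN}
\tau^3\sum_i\NN(x_i)^p\lesssim d_0^p+\EE((0,\tau)).
\end{equation}

\begin{prop}\label{prop:layer}
For $p$ large there is $\theta>0$ such that, for all small $\tau$ and all $x_0,v_0\in\R^3$,
\[
\tau^{-4}\int_0^\tau\!\!\int_{\Omega\cap B_\tau(x_0)}|A[f](t,x,v_0)|\,dx\,dt\lesssim\langle v_0\rangle^3\,\tau^\theta\,\NN(x_0).
\]
\end{prop}

\begin{proof}
\textit{Step 1: rescaling.} If $\NN(x_0)=0$, then $f=0$ on $(0,\tau)$. Otherwise we divide $f$ and $\sR$ by $\NN(x_0)$, and we replace $(t,x)$ by $(\tau t,x_0+\tau x)$. The domain becomes $\Omega':=(\Omega-x_0)/\tau$. The right side of \eqref{eq:f} acquires a factor $\tau$, and $n,\iota$ become $O(\tau)$-Lipschitz. We keep the other notations.

We now have $\int_0^1\int_{\Omega'\cap B_1}\int m|f/m|^p\lesssim1$. For $L\ge1$, let $\OO_L:=(\Omega'\cap B_L)\times B_L$. For $p$ large and any set $E$ of velocities, H\"older's inequality gives
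\begin{gather}
\|f\|_{L^2((0,1)\times\OO_L)}+\|\sR\|_{L^2((0,1)\times\OO_L)}\lesssim L^C,\label{eq:loc1}\\
\int_0^1\!\!\int_{\partial\Omega'\cap B_L}\int_E|\gamma f|\,|n\cdot v|\lesssim L^C\Big(\int_E\jv^{-4}dv\Big)^{1/2}.\label{eq:loc2}
\end{gather}
In \eqref{eq:loc2} we used $l>5$. Let $n_0$ be the normal at a point of $\partial\Omega'$ nearest to the origin, and write $\VV_\sigma=\VV_\sigma(n_0)$. We use two small parameters with $\tau^{1/4}\le\sigma_1\le\sigma$. The constants $C$ below do not depend on them.

\smallskip\noindent\textit{Step 2: weak smallness.} We claim that for a.e.\ $t_1\in(0,1)$ and all $\phi\in C_c^2((\Omega'\cap B_2)\times\VV_\sigma)$,
\begin{equation}\label{eq:weak}
\Big|\int f(t_1)\phi\Big|\le\beta(t_1)\|\phi\|_{C^2},\qquad\|\beta\|_{L^2(0,1)}\lesssim\sigma^{-C}\sigma_1^{1/2}+\sigma_1^{-C}\tau^{1/2}.
\end{equation}
Let $\|\phi\|_{C^2}=1$, $L=10/\sigma_1$ and $\phi_1(t,x,v):=\phi(x+(t_1-t)v,v)$ for $|t|\le2$. Then $Y\phi_1=0$, and $\phi_1$ is supported in $|x|<5/\sigma$. Green's formula and \eqref{eq:loc1} give
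\[
\int f(t_1)\phi=-\int_0^{t_1}\!\!\int_\Sigma\gamma f\,\phi_1\,n\cdot v+O(\tau L^C).
\]
If $\partial\Omega'$ does not meet $B_L$, we are done. Otherwise $|n-n_0|\lesssim\tau L$ on $B_L$. For $\tau$ small, it follows that $|(n-n_0)\cdot v|\le\sigma_1/2$ on $B_L\times\VV_{\sigma_1}$. So a line with velocity in $\VV_{\sigma_1}$ crosses $\partial\Omega'\cap B_L$ at most once, transversally, in the direction given by the sign of $n_0\cdot v$. Consequently $\phi_1$ vanishes on $\Sigma_+$ for $t\le t_1$, and on $\Sigma_-$ for $t\ge t_1$. By the Maxwell condition, the boundary term equals
\[
\int_0^{t_1}\!\!\int_{\Sigma_+}\gamma f\,(\RRR^*\phi_1)\,n\cdot v,\qquad
\RRR^*\phi_1:=(1-\iota)\SSS\phi_1+\iota\sqrt{2\pi}\int\phi_1\mu\,(n\cdot v')_-\,dv' .
\]
On $\Sigma_+$, the function $\RRR^*\phi_1$ is bounded by $1$, is supported in $|x|<5/\sigma$, and vanishes for $t\ge t_1$.

Let $\chi_1(v)$ be a cutoff supported in the interior of $\VV_{\sigma_1}\cap\{n_0\cdot v>0\}$, equal to $1$ on $\VV_{2\sigma_1}\cap\{n_0\cdot v>0\}$, with gradient $O(1/\sigma_1)$. Let $\chi_2\in C_c^\infty((-1,2))$ equal $1$ on $[0,1]$. By \eqref{eq:loc2}, replacing $\RRR^*\phi_1$ by $\phi_2:=\chi_2(t)\chi_1(v)\RRR^*\phi_1$ costs $O(\sigma^{-C}\sigma_1^{1/2})$.

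We extend $\phi_2$ along lines. Set $\Psi(y,v):=\phi_2(t_b,y+t_bv,v)$ if $v\in\supp\chi_1$ and $y+t_bv\in\partial\Omega'\cap B_L$ for some $t_b\in(-2,2)$. Set $\Psi:=0$ otherwise. By the implicit function theorem, $|\nabla_{y,v}t_b|\lesssim1/\sigma_1$. So $\Psi$ has compact support and is $O(L^C)$-Lipschitz. For $0<t<t_1$, the function $\Psi(x-tv,v)$ equals $\phi_2$ on $\Sigma_+$ and vanishes on $\Sigma_-$. At time $t_1$ it vanishes on $\Omega'\times\R^3$, since every line which carries it has already left the domain.

Let $\widetilde\Psi$ be the mollification of $\Psi$ at scale $\tau^{1/2}$. Then $|\widetilde\Psi-\Psi|\lesssim L^C\tau^{1/2}$ and $\|\widetilde\Psi\|_{C^2}\lesssim L^C\tau^{-1/2}$. Green's formula with the test function $\widetilde\Psi(x-tv,v)$, together with \eqref{eq:loc1} and \eqref{eq:loc2}, gives
\[
\Big|\int_0^{t_1}\!\!\int_{\Sigma_+}\gamma f\,\phi_2\,n\cdot v\Big|\lesssim L^C\tau^{1/2}\big(1+\|f(t_1)\|_{L^2(\OO_L)}\big).
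\]
This proves \eqref{eq:weak}.

\smallskip\noindent\textit{Step 3: velocity averaging.} Choose $\chi_0\in C_c^\infty((0,1)\times(\Omega'\cap B_2))$ with $\|\chi_0\|_{C^2}\lesssim\sigma^{-2}$, equal to $1$ on $(0,1)\times(\Omega'\cap B_1)$ outside a set of measure $O(\sigma)$. For $\varphi\in C_c^2(\VV_\sigma)$ with $\|\varphi\|_{C^2}\le1$, put $\varrho:=\chi_0\int f\varphi\,dv$. Since $H^4(\R^3)\subset C^2$, \eqref{eq:weak} gives $\|\varrho\|_{L^2_tH^{-4}_x}\lesssim\sigma^{-C}\|\beta\|_{L^2}$.

We also have $\|\varrho\|_{L^2_tH^{1/7}_x}\lesssim\sigma^{-C}$, by the classical averaging argument \cite{DL}, which we recall in order to track $\sigma$. We have $Y(\chi_0f)=\sum_{|j|\le2}\partial_v^jf_j$, where $\chi_0f$ and the $f_j$ are $O(\sigma^{-C})$ in $L^2(\R^4\times B_{1/\sigma})$. Let $(\xi_0,\xi)$ be the Fourier variables of $(t,x)$, with $|\xi|\ge1$, and let $y=(\xi_0+v\cdot\xi)/|\xi|$. For $\eps\le1$, split $\varphi$ by means of $\chi(y/\eps)$. On the part where $|y|\ge\eps$, use the equation and integrate by parts in $v$. This gives
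\[
|\widehat\varrho\,|\lesssim\sigma^{-C}\Big(\eps^{1/2}\|\widehat{\chi_0f}\|_{L^2(B_{1/\sigma})}+|\xi|^{-1}\eps^{-3}\sum_j\|\widehat{f_j}\|_{L^2(B_{1/\sigma})}\Big),
\]
and we take $\eps=|\xi|^{-2/7}$. Interpolating between $H^{1/7}$ and $H^{-4}$, we conclude that
\begin{equation}\label{eq:avg}
\|\varrho\|_{L^2}\lesssim\sigma^{-C}\big(\sigma_1^{1/2}+\sigma_1^{-C}\tau^{1/2}\big)^{1/29}.
\end{equation}

\smallskip\noindent\textit{Step 4: the Landau kernel.} Let $0\le\chi_3(v)\le1$ be a cutoff supported in $\VV_\sigma\setminus B_\sigma(v_0)$ and equal to $1$ on $\VV_{2\sigma}\setminus B_{2\sigma}(v_0)$, with $\|\chi_3\|_{C^2}\lesssim\sigma^{-2}$. The entries of $a(v_0-\cdot)\chi_3$ have $C^2$ norm $O(\langle v_0\rangle^3\sigma^{-C})$, so \eqref{eq:avg} controls $\chi_0A[\chi_3f](v_0)$. By Lemma~\ref{lem:coef} and \eqref{eq:holder}, the term $A[(1-\chi_3)f]$ and the set $\{\chi_0\ne1\}$ contribute $O(\langle v_0\rangle^3\sigma^{\theta'})$, for some $\theta'=\theta'(\nu)>0$. Altogether
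\[
\int_0^1\!\!\int_{\Omega'\cap B_1}|A[f](t,x,v_0)|\lesssim\langle v_0\rangle^3\Big(\sigma^{\theta'}+\sigma^{-C}\big(\sigma_1^{1/2}+\sigma_1^{-C}\tau^{1/2}\big)^{1/29}\Big).
\]
We take $\sigma_1=\tau^{\vartheta_1}$ with $\vartheta_1>0$ small, and then $\sigma=\tau^\vartheta$ with $0<\vartheta\ll\vartheta_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{th:uniq}}
Since $m$ is bounded and integrable, it suffices to prove that $\sup_{t\le T'}\int_\OO U(t)\lesssim d_0^p$ for all large $p$.

\smallskip\noindent\textit{Step 1: short times.} Let $\tau$ be small, let $\theta$ be given by Proposition~\ref{prop:layer}, and set
\[
Z:=\big\{(t,x,v)\in I_\tau\times\OO:\ \jv^3|A[f]|>\tau^{\theta/2}\NN(x)\big\}.
\]
By Proposition~\ref{prop:layer}, Chebyshev's inequality and $N\ge10$, the set $Z$ satisfies \eqref{eq:thin} with $\eta=C\tau^{\theta/2}$. On $Z$ we use $\fa[h]\lesssim\rho$. Propositions~\ref{prop:kato} and \ref{prop:W} then give, for some $\theta'\in(0,\theta/2]$,
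\[
\int_Z\fa[h]^pw\lesssim\int\rho^pW_Z\lesssim\tau^{\theta'}\EE((0,\tau)).
\]
Outside $Z$ we have $\fa[h]\le\fa[h^0]+\fa[f]\le Cd_0+\tau^{\theta/2}\NN(x)$. Cover $\Omega$ by the balls $B_\tau(x_i)$, where $(x_i)$ is a maximal $\tau$-separated family. By \eqref{eq:rough} and \eqref{eq:sumN},
\[
\int_{I_\tau}\!\int_\Omega\NN^pW\lesssim\tau^3\sum_i\NN(x_i)^p\lesssim d_0^p+\EE((0,\tau)).
\]
Therefore
\[
\int_{I_\tau}\!\int_\OO\fa[h]^pw\lesssim\tau^{\theta'}\big(d_0^p+\EE((0,\tau))\big)+d_0^p\int_{I_\tau}\!\int_\Omega W .
\]
We sum over $\tau=2^{-i}\tau_0$, $i\ge0$, and note that $\int_0^{\tau_0}\int_\Omega W\lesssim1$ by \eqref{eq:rough}. Proposition~\ref{prop:energy} gives
\[
\EE((0,\tau_0))\le Cd_0^p+C\tau_0^{\theta'}\EE((0,\tau_0)).
\]
Fixing $\tau_0\le\min(\tau_1,(T-T')/4)$ small enough, we get $\EE((0,\tau_0))\lesssim d_0^p$.

\smallskip\noindent\textit{Step 2: later times.} Let $t_1\in[\tau_0,T']$ and $I=(t_1,t_1+\eta\tau_0)$ with $\eta$ small. Translate time so that $t_1$ becomes $\tau_0/2$. Proposition~\ref{prop:W}, with $\tau=\tau_0$ and $Z=I\times\OO$, shows that $\|W\one_{t\in I}\|_\Kato\to0$ as $\eta\to0$, uniformly in $t_1$. For a fixed small $\eta$, Propositions~\ref{prop:energy} and \ref{prop:kato} thus give $\EE(I)\lesssim\int_\OO U(t_1)$. Finitely many such steps reach $T'$. \qed

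\subsection{Proof of Theorem~\ref{th:local}}
Choose $c_0>0$ with $c_0\underline m\le r_0\one_{|v|\le r_0}$.

\smallskip\noindent\textit{Step 1: uniqueness.} By Lemmas~\ref{lem:barrier} and \ref{lem:comp}, a nonnegative bounded solution on $[0,T]$ satisfies $F\ge c_0e^{-Ct}\underline m$. By Lemma~\ref{lem:coef} it is non-degenerate. So Theorem~\ref{th:uniq} applies to any two such solutions, with the smaller of their decay exponents.

\smallskip\noindent\textit{Step 2: the linear problem.} In the rest of this proof $m=m_k$. By Lemma~\ref{lem:barrier} there is $C_1>0$ such that $Q(G,m)-Ym\le C_1m$ and $Y\underline m-Q(G,\underline m)\le C_1\underline m$ whenever $0\le G\le2Mm$. Let $T=T_0:=(\log2)/C_1$ and
\[
\mathscr K:=\{G:\ c_0e^{-C_1t}\underline m\le G\le Me^{C_1t}m\ \text{ a.e. in }\UU\}.
\]
Its elements satisfy \eqref{eq:nd} with a common $\lambda$. For $G\in\mathscr K$ we solve
\begin{equation}\label{eq:lin}
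YF=Q(G,F),\qquad\gamma_-F=\RRR\gamma_+F,\qquad F(0)=F_0 .
\end{equation}

As in \cite[Section 2.4]{CM}, we first prescribe an inflow $\mathfrak f$, with $0\le\mathfrak f\le Me^{C_1t}m$. Write $F=e^{C_1t}mu$, and seek $u$ in the Hilbert space with squared norm $\int_\UU m(u^2+|\nabla u|_\sA^2)$. The equation corresponds to the form
\[
\mathscr B(u,\phi):=\int_\UU\Big(mu\,(C_1\phi-Y\phi)+\big(A[G]\nabla(mu)-b[G]mu\big)\cdot\nabla\phi\Big),
\]
where $\phi\in C_c^\infty(\overline\UU)$ vanishes on $\Gamma_+$ and at $t=T$. Integration by parts gives
\[
\mathscr B(\phi,\phi)\ge\int_\UU m\Big(\frac{C_1}2\phi^2+\lambda|\nabla\phi|_\sA^2\Big)+\frac12\int_\OO m\phi(0)^2+\frac12\int_{\Gamma_-}m\phi^2|n\cdot v| .
\]
The form is continuous in $u$ for each $\phi$. The data term $\int_\OO F_0\phi(0)+\int_{\Gamma_-}e^{-C_1t}\mathfrak f\phi|n\cdot v|$ is bounded by $C\mathscr B(\phi,\phi)^{1/2}$. So the theorem of Lions \cite[Chapter III, \S1]{Lions} provides a solution of the inflow problem. It satisfies $\jv F\in L^1$, since $k>5$. By Lemma~\ref{lem:comp}, it obeys $0\le F\le Me^{C_1t}m$ and is nondecreasing with respect to $\mathfrak f$.

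Starting from $\mathfrak f=0$, take repeatedly for $\mathfrak f$ the image under $\RRR$ of the previous outflow. By \eqref{eq:Rm}, the solutions and their traces increase and stay below $Me^{C_1t}m$. Their gradients are bounded in $L^2_\loc$ by \eqref{eq:cacc}. The limit solves \eqref{eq:lin}. By Lemma~\ref{lem:comp}, this solution is unique and belongs to $\mathscr K$.

\smallskip\noindent\textit{Step 3: fixed point.} The set $\mathscr K$ is convex, and it is compact and metrizable for the weak-$*$ topology. Let $G_i\rightharpoonup G$ in $\mathscr K$, and let $F_i$ be the corresponding solutions of \eqref{eq:lin}. Locally in $v$, $F_i$ is bounded in $L^2_{t,x}H^1_v$ and $YF_i$ in $L^2_{t,x}H^{-1}_v$. Such a sequence is relatively compact in $L^2$ of compact subsets of $\UU$ \cite[Theorem 1.3]{Bou}. So, along a subsequence, $F_i$ converges a.e., while $\gamma F_i$, $A[G_i]$ and $b[G_i]$ converge weakly-$*$ locally. All the $F_i$ and $\gamma F_i$ are dominated by $2Mm$. We may thus pass to the limit in the boundary condition and in Green's formula, written with the last form of $Q$ in \eqref{eq:Q}. The limit is the solution of \eqref{eq:lin} associated with $G$. Hence $G\mapsto F$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point. \qed

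\subsection{Proof of Theorem~\ref{th:global}}
We first prove (1). Since $8+\gamma\ge k_\gamma$, Lemma~\ref{lem:coef} shows that the solution of Theorem~A is non-degenerate when the datum is close enough to $\mu$. Theorem~\ref{th:uniq} gives the first claim. If $F_0\ge0$, then $F\ge0$ by Lemma~\ref{lem:comp}. Moreover $F_0\ge\mu/2$ for $|v|\le1$, so Theorem~\ref{th:local} gives the second claim.

For (2) we need to turn smallness in $L^1$ into smallness in $L^\infty$. For $\gamma\le0$, a statement of this kind is obtained by ultracontractivity in \cite[Section 8.2]{CM}. We use a barrier, which works for all $\gamma\in[-3,1]$.

\begin{prop}\label{prop:small}
Let $F_i$ be non-degenerate bounded solutions on $[0,T_0]$, with a common bound in $L^\infty_k$ and a common $\lambda$. If $F_i(0)\to\mu$ in $L^1(\OO)$, then $F_i(T_0/2)\to\mu$ in $L^\infty_{k_1}(\OO)$ for every $k_1<k$.
\end{prop}

\begin{proof}
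Let $m=m_l$, $h_i=F_i-\mu$, $t_1=T_0/4$ and $t_2=T_0/2$. By the common bound, it suffices to prove that $h_i(t_2)/m\to0$ in $L^\infty$.

\smallskip\noindent\textit{Step 1: the interior.} Apply Proposition~\ref{prop:energy} with $G=\mu$, for which $W$ is bounded. On short intervals the last term is absorbed, because $\fa[h_i]^p\lesssim\int U\,dv$. Hence $\sup_t\int_\OO U\lesssim\int_\OO U(0)\lesssim\|h_i(0)\|_{L^1}\to0$. By \eqref{eq:osc} the $h_i$ are equicontinuous on compact subsets of $\UU$, so they tend to $0$ uniformly there. Since $k>l$, it follows that $h_i/m\to0$ uniformly on $[t_1,t_2]\times\{\delta\ge\sigma^3\}\times\R^3$, for each $\sigma>0$.

Let $\Lambda\ge4$ be so large that $\mathcal L_i:=Y-Q(F_i,\cdot)+\Lambda$ satisfies $\mathcal L_im\ge\Lambda m/2$. We have $\mathcal L_ih_i=Q(h_i,\mu)+\Lambda h_i=O(\Lambda\jv^{-k})$. Let $\eps>0$. By the above, there is $R=R(\Lambda,\eps)$ such that, for each $\sigma>0$ and all large $i$,
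\begin{equation}\label{eq:src}
|\mathcal L_ih_i|\le\eps m+C\Lambda\one_{E_\sigma}\ \text{ on }(t_1,t_2)\times\OO,\qquad E_\sigma:=\{\delta<\sigma^3,\ |v|\le R\}.
\end{equation}

\smallskip\noindent\textit{Step 2: the boundary layer.} For $\sigma$ small define
\[
\Phi:=-\chi_R(v)\Big(\sigma^{-2}\min(\delta,\sigma^3)\,n\cdot v+\sigma\sqrt{\sigma^2+(n\cdot v)^2}\Big).
\]
The bracket and its velocity gradient are $O(\sigma)$ for $|v|\le2R$. Since $Y\delta=-n\cdot v$,
\begin{align*}
\mathcal L_i\Phi&\ge\chi_R\Big(\frac{(n\cdot v)^2}{\sigma^2}\one_{\delta<\sigma^3}+\frac{\sigma^3\,A[F_i]n\cdot n}{(\sigma^2+(n\cdot v)^2)^{3/2}}\Big)-C_{\Lambda,R}\,\sigma m\\
&\ge c_R\one_{E_\sigma}-C_{\Lambda,R}\,\sigma m .
\end{align*}
Here we used the first term where $|n\cdot v|\ge\sigma$, and the second one elsewhere. On $\Sigma$ we have $\SSS\Phi=\Phi$, so $|\RRR\Phi-\Phi|\le C_R\,\sigma\iota\jv^{-l}$. Let
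\[
\bar h:=\big(C_2e^{-\Lambda(t-t_1)/2}+\eps\big)m+(C\Lambda/c_R)\,\Phi,\qquad C_2:=\sup_i\|h_i/m\|_{L^\infty}.
\]
For $\sigma$ small enough, $\mathcal L_i\bar h$ dominates the right side of \eqref{eq:src}, $\bar h(t_1)\ge|h_i(t_1)|$, and $\bar h\ge\RRR\bar h$ on $\Sigma_-$ by \eqref{eq:Rm}. Lemma~\ref{lem:comp}, applied to $e^{\Lambda t}(\pm h_i-\bar h)$, gives $|h_i|\le\bar h$ for large $i$. Thus
\[
\limsup_i\|h_i(t_2)/m\|_{L^\infty}\le C_2e^{-\Lambda T_0/8}+2\eps .
\]
We let $\eps\to0$ and then $\Lambda\to\infty$.
\end{proof}

We now prove (2). Let $F\in\mathscr K$ be the solution on $[0,T_0]$ given by Theorem~\ref{th:local}. The time $T_0$, the $L^\infty_k$ bound and $\lambda$ depend on $F_0$ only through $r_0$ and $M$. By Proposition~\ref{prop:small}, $\|F(T_0/2)-\mu\|_{L^\infty_{k_1}}$ is as small as we wish if $\eps$ is small enough.

Condition (C) still holds at time $T_0/2$. To see this, use Green's formula with $\varphi\chi_R$, where $\varphi=1$ or, if $\iota\equiv0$, $\varphi=|v|^2$ or $\varphi=\mathcal R(x)\cdot v$. In each case $Y\varphi=0$. For $\varphi=1$ the boundary term tends to $0$ by \eqref{eq:flux}, and in the other cases it vanishes by specular symmetry. As $R\to\infty$ the collision term converges, by domination, to the integral in $(t,x)$ of
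\[
\iint F(v)F(v_*)\big(a(v-v_*):\nabla^2\varphi+2b(v-v_*)\cdot\nabla\varphi\big)\,dv\,dv_* ,
\]
which is zero by symmetrization in $(v,v_*)$.

We may therefore continue $F$ from time $T_0/2$ by Theorem~A, with $\omega=\jv^{k_1}$. The resulting global bounded solution has the announced decay. It is nonnegative by part (1), and it is unique by Theorem~\ref{th:local}. \qed

\begin{thebibliography}{99}

\bibitem{Ali} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001).

\bibitem{Bou} F. Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. 81 (2002).

\bibitem{CSS} S. Cameron, L. Silvestre, S. Snelson, \emph{Global a priori estimates for the inhomogeneous Landau equation with moderately soft potentials}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{CM} K. Carrapatoso, S. Mischler, \emph{The Landau equation in a domain}, arXiv:2407.09031.

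\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{Global weak solutions of Vlasov--Maxwell systems}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{DGY} H. Dong, Y. Guo, T. Yastrzhembskiy, \emph{Kinetic Fokker--Planck and Landau equations with specular reflection boundary condition}, arXiv:2111.09840.

\bibitem{DW} R. Duan, Y. Wang, \emph{The Boltzmann equation with large-amplitude initial data in bounded domains}, arXiv:1703.07978.

\bibitem{Fou} N. Fournier, \emph{Uniqueness of bounded solutions for the homogeneous Landau equation with a Coulomb potential}, arXiv:0909.0647.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot, A. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 19 (2019).

\bibitem{GIM} J. Guerand, C. Imbert, C. Mouhot, \emph{Gehring's lemma for kinetic Fokker--Planck equations}, arXiv:2410.04933.

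\bibitem{Guo} Y. Guo, \emph{The Landau equation in a periodic box}, Comm. Math. Phys. 231 (2002).

\bibitem{GHJO} Y. Guo, H. J. Hwang, J. W. Jang, Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. 236 (2020).

\bibitem{HST} C. Henderson, S. Snelson, A. Tarfulea, \emph{Local solutions of the Landau equation with rough, slowly decaying initial data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 37 (2020).

\bibitem{HW} C. Henderson, W. Wang, \emph{Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation}, arXiv:2205.12930.

\bibitem{KGH} J. Kim, Y. Guo, H. J. Hwang, \emph{An $L^2$ to $L^\infty$ framework for the Landau equation}, Peking Math. J. 3 (2020).

\bibitem{KW} K. Kim, M. Weidner, \emph{Sharp regularity near the grazing set for kinetic Fokker--Planck equations}, arXiv:2603.04121.

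\bibitem{Lions} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{Mis} S. Mischler, \emph{Kinetic equations with Maxwell boundary conditions}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010).

\bibitem{OW} Z. Ouyang, L. Wu, \emph{Global well-posedness of Landau equation in bounded domains}, arXiv:2610.40517.

\bibitem{Sil} L. Silvestre, \emph{H\"older estimates for kinetic Fokker--Planck equations up to the boundary}, arXiv:2206.12387.

\bibitem{ST} S. Snelson, S. A. Taylor, \emph{Existence of smooth solutions to the Landau equation with hard potentials and irregular initial data}, arXiv:2407.10293.

\bibitem{Wang} W. Wang, \emph{Weak--strong uniqueness for the Landau equation}, arXiv:2611.27178.

\bibitem{Zhu} Y. Zhu, \emph{Regularity of kinetic Fokker--Planck equations in bounded domains}, arXiv:2206.04536.

\end{thebibliography}

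\end{document}
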